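# Soundness of Syntactic Effectful Realizability by Cut and Discharge

Claude

*Autonomous unpublished manuscript*

**Abstract.** Effectful realizability reads propositions as specifications of programs with side effects. Cohen, Grunfeld, Kirst and Miquey translate intuitionistic higher-order logic (HOL) into a monadic program logic, EffHOL, and prove that every HOL derivation yields a typed program together with a proof of its correctness. We give a simpler proof of this theorem, for the same systems and the same translation. Seven of the nine rules of HOL leave the context unchanged. A cut lemma reduces them to axioms whose validity is read off the translation. The other two rules are instances of a single discharge lemma. Each of these two lemmas is a four-line derivation, and the monotonicity, sequencing and anti-reduction rules of EffHOL are each applied once.

## I. Introduction

Since Kleene [1], realizability has explained constructive proofs by the programs they contain. In its syntactic form, exemplified by Kreisel's modified realizability [2], it sends a proposition to a formula stating that a given program realizes it. The central result about such a translation is soundness: a proof in the source logic can be turned into a program and a correctness proof in the target logic.

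Cohen, Grunfeld, Kirst and Miquey [3] established soundness for a higher-order source logic and effectful realizers. Their target logic, EffHOL, combines higher-kinded polymorphism with Moggi's monadic types [4] and a modality in the style of Pitts [5]. Since the monad is a parameter, one theorem covers continuations, state and other effects.

Their proof, the only one we know, builds a separate EffHOL derivation for each rule of HOL. Five derivation trees are displayed and three more rules are treated by analogy. In the elimination and membership cases, the logical step takes place underneath one or more modalities, which have to be entered and then reassembled.

This paper separates the modal reasoning from the logical reasoning. We still argue by induction on derivations, but the induction has two cases, and no logical step takes place under a modality. No result of [3] is assumed.

*Outline and Main Contributions.*

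- Sec. II explains the two ideas of the proof.
- Secs. III and IV recall HOL and EffHOL.
- Sec. V presents the translation with one clause for implication and quantification, and states the theorem.
- Sec. VI proves it.
- Sec. VII discusses related work and Sec. VIII concludes.

The appendices contain the typing rules and the syntactic bookkeeping.

## II. Overview of the Proof

### A. Premises as hypotheses

Write $x\Vdash\psi$ for "$x$ is a realizer of $\psi$", and $p\models\psi$ for "running $p$ produces a realizer of $\psi$". For modus ponens, the induction gives computations $p\models\chi\sqsupset\psi$ and $q\models\chi$, which must be combined.

Suppose instead that the premises were hypotheses, with realizers $f$ and $x$. There would be nothing to combine, because $f\Vdash\chi\sqsupset\psi$ says by definition that $f\,x\models\psi$ whenever $x\Vdash\chi$. A cut lemma, implemented by monadic bind, lets us make this supposition. It applies to every rule that keeps its context fixed.

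### B. One binder

The remaining rules discharge a hypothesis or a variable. The translation treats these alike. Each gives rise to a variable that programs may use, and to a logical entry that only specifications may use. Once this pair has a name, implication and quantification are the same connective, and their introduction rules have the same proof.

## III. Higher-Order Logic

Throughout, phrases are taken up to renaming of bound variables, and bound variables are chosen fresh. The sorts, terms and propositions of HOL are

$$
s::=\bigstar\mid s\rightarrowtail\bigstar
\qquad
t::=u\mid\{\psi\}\mid\{u{:}s\mid\psi\}
\qquad
\psi,\chi::=\overline t\mid t_1\in t_2\mid\chi\sqsupset\psi\mid\forall u{:}s.\psi .
$$

Variables get their sorts from a sort context $\mathbb S$. The term $\{\psi\}$ has sort $\bigstar$, and $\{u{:}s\mid\psi\}$ has sort $s\rightarrowtail\bigstar$. Forming $\overline t$ requires $t:\bigstar$. Forming $t_1\in t_2$ requires $t_1:s$ and $t_2:s\rightarrowtail\bigstar$.

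Sequents have the form $\mathbb S\vdash\Psi\Rrightarrow\psi$, with $\Psi$ a finite set, and all phrases in a rule are well formed. Two rules change the context:

$$
\frac{\mathbb S\vdash\Psi,\chi\Rrightarrow\psi}{\mathbb S\vdash\Psi\Rrightarrow\chi\sqsupset\psi}
\qquad\qquad
\frac{\mathbb S,u{:}s\vdash\Psi\Rrightarrow\psi}{\mathbb S\vdash\Psi\Rrightarrow\forall u{:}s.\psi}\ \ (u\text{ fresh}).
$$

The other seven keep $\mathbb S$ and $\Psi$ fixed, so we show only their right-hand sides. They are the identity rule, which concludes any $\psi\in\Psi$, two elimination rules, and four *membership rules*. Here $t:s$, and $\updownarrow$ marks a rule that may be read in either direction.

$$
\frac{\chi\sqsupset\psi\quad\chi}{\psi}
\qquad
\frac{\forall u{:}s.\psi}{\psi[u:=t]}
\qquad
\frac{\psi[u:=t]}{t\in\{u{:}s\mid\psi\}}\updownarrow
\qquad
\frac{\psi}{\overline{\{\psi\}}}\updownarrow
$$

## IV. Effectful Higher-Order Logic

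### A. The Language

$$
\begin{array}{ll}
\text{kinds}&\kappa::=\star\mid\kappa\rightarrowtail\star\\
\text{types}&\tau::=X\mid\tau\,\tau\mid\bar\Lambda X{:}\kappa.\tau\mid\tau\to\tau\mid\prod X{:}\kappa.\tau\mid M\tau\\
\text{programs}&p,q::=x\mid\lambda x{:}\tau.p\mid p\,q\mid\Lambda X{:}\kappa.p\mid p\,\tau\mid[p]\mid\mathsf{let}\ x\leftarrow p\ \mathsf{in}\ q\\
\text{indices}&\sigma::=\mathsf R_\tau\mid\mathsf R_\tau(\sigma)\mid\bigwedge X{:}\kappa.\sigma\\
\text{expressions}&e::=y\mid\{x{:}\tau\mid\varphi\}\mid\{x{:}\tau;y{:}\sigma\mid\varphi\}\mid\Lambda X{:}\kappa.e\mid e\,\tau\\
\text{specifications}&\varphi::=p\mathrel\varepsilon e\mid p;e\mathrel\varepsilon e'\mid\varphi\supset\varphi\mid\langle x\leftarrow p\rangle\varphi\\
&\qquad\ \mid\sqcap x{:}\tau.\varphi\mid\cap X{:}\kappa.\varphi\mid\forall y{:}\sigma.\varphi
\end{array}
$$

Here $[p]$ and $\mathsf{let}$ are return and bind, and $\varepsilon$ is membership. The modality $\langle x\leftarrow p\rangle\varphi$ asserts $\varphi$ of the result $x$ of running $p$.

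### B. Operational Semantics and Type System

Values $V$ are variables and abstractions. The reductions are

$$
(\lambda x{:}\tau.p)\,V\rightsquigarrow p[x:=V],\qquad
(\Lambda X{:}\kappa.p)\,\tau\rightsquigarrow p[X:=\tau],\qquad
\mathsf{let}\ x\leftarrow[p]\ \mathsf{in}\ q\rightsquigarrow q[x:=p].
$$

Conversion $\equiv$ is the congruence generated by $(\bar\Lambda X{:}\kappa.\tau')\,\tau\equiv\tau'[X:=\tau]$ and $(\Lambda X{:}\kappa.e)\,\tau\equiv e[X:=\tau]$. The typing rules are listed in Appx. A.

### C. Deductive Apparatus

A sequent $\mathbb K\mid\mathbb I\mid\mathbb T\vdash\Phi\Rightarrow\varphi$ has contexts of type, expression and program variables, and a finite set $\Phi$ of assumptions. All phrases in a rule must be well typed. The rules are identity, the usual introduction and elimination rules for $\supset$ and for the three quantifiers, and the following. Unchanged contexts and assumptions are omitted.

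$$
\frac{\varphi[x:=p]}{\langle x\leftarrow[p]\rangle\varphi}\ (\text{Mod-I})
\qquad
\frac{\langle x\leftarrow p\rangle\langle r\leftarrow q\rangle\varphi}{\langle r\leftarrow\mathsf{let}\ x\leftarrow p\ \mathsf{in}\ q\rangle\varphi}\ (\text{Mod-E},\ x\text{ not free in }\varphi)
$$

$$
\frac{\langle x\leftarrow p\rangle\varphi_1\qquad x{:}\tau\vdash\varphi_1\Rightarrow\varphi_2}{\langle x\leftarrow p\rangle\varphi_2}\ (\text{Mon})
\qquad
\frac{\varphi[x:=q]\quad p\rightsquigarrow q}{\varphi[x:=p]}\ (\rightsquigarrow)
\qquad
\frac{\varphi\quad\varphi\equiv\varphi'}{\varphi'}\ (\equiv)
$$

$$
\frac{\varphi[x:=p,\,y:=e]}{p;e\mathrel\varepsilon\{x{:}\tau;y{:}\sigma\mid\varphi\}}\updownarrow(\text{Mem})
\qquad
\frac{\varphi[x:=p]}{p\mathrel\varepsilon\{x{:}\tau\mid\varphi\}}\updownarrow(\text{Mem}_0)
$$

## V. The Realizability Translation

The translation has a computational part $(-)^\circ$ and a logical part.

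- A sort $s$ gives a kind $s^\circ$ and, for each type $\tau$, an index $s^\bullet_\tau$.
- A term $t$ gives a type $t^\circ$ and an expression $t^\bullet$.
- A proposition $\psi$ gives a type $\psi^\circ$ and, for each program $p$, a specification $p\Vdash\psi$.

We abbreviate

$$p\models\psi\ \triangleq\ \langle r\leftarrow p\rangle\,(r\Vdash\psi).$$

A *declaration* $d$ is either a labelled hypothesis $x{:}\chi$ or a sorted variable $u{:}s$. It determines two EffHOL *entries*, a variable $\hat d$, and four binders.

| | $d=x{:}\chi$ | $d=u{:}s$ |
|---|---|---|
| entries | $x:\chi^\circ$ and the assumption $x\Vdash\chi$ | $X_u:s^\circ$ and $y_u:s^\bullet_{X_u}$ |
| $\hat d$ | $x$ | $X_u$ |
| proposition $\Pi d.\psi$ | $\chi\sqsupset\psi$ | $\forall u{:}s.\psi$ |
| type $\Pi d.\tau$ | $\chi^\circ\to\tau$ | $\prod X_u{:}s^\circ.\tau$ |
| program $\lambda d.p$ | $\lambda x{:}\chi^\circ.p$ | $\Lambda X_u{:}s^\circ.p$ |
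| specification $\forall d.\varphi$ | $\sqcap x{:}\chi^\circ.(x\Vdash\chi)\supset\varphi$ | $\cap X_u{:}s^\circ.\forall y_u{:}s^\bullet_{X_u}.\varphi$ |

The translation is defined recursively by

$$
\begin{array}{ll}
\bigstar^\circ=\star&\bigstar^\bullet_\tau=\mathsf R_\tau\\
(s\rightarrowtail\bigstar)^\circ=s^\circ\rightarrowtail\star&(s\rightarrowtail\bigstar)^\bullet_\tau=\bigwedge X{:}s^\circ.\mathsf R_{\tau X}(s^\bullet_X)\\[1ex]
u^\circ=X_u&u^\bullet=y_u\\
\{\psi\}^\circ=\psi^\circ&\{\psi\}^\bullet=\{r{:}\psi^\circ\mid r\Vdash\psi\}\\
\{u{:}s\mid\psi\}^\circ=\bar\Lambda X_u{:}s^\circ.\psi^\circ\quad&\{u{:}s\mid\psi\}^\bullet=\Lambda X_u{:}s^\circ.\{r{:}\psi^\circ;y_u{:}s^\bullet_{X_u}\mid r\Vdash\psi\}\\[1ex]
(\overline t)^\circ=t^\circ&(p\Vdash\overline t)\ =\ p\mathrel\varepsilon t^\bullet\\
(t_1\in t_2)^\circ=t_2^\circ\,t_1^\circ&(p\Vdash t_1\in t_2)\ =\ p;t_1^\bullet\mathrel\varepsilon t_2^\bullet\,t_1^\circ\\
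(\Pi d.\psi)^\circ=\Pi d.M\psi^\circ&(p\Vdash\Pi d.\psi)\ =\ \forall d.(p\,\hat d\models\psi).
\end{array}
$$

Expanding the last line gives exactly the translation of [3]. There, $(-)^\circ$ carries the superscripts K, t and T, $(-)^\bullet$ the superscripts I and e, and $\Vdash$ the superscript S.

By inspection, $t^\bullet$ has no free program variables, and $r$ is the only one in $r\Vdash\psi$. Also $(r\Vdash\psi)[r:=p]$ is $p\Vdash\psi$, and $s^\bullet_X[X:=\tau]$ is $s^\bullet_\tau$. The following bookkeeping lemma is proved in Appx. B.

**Lemma 1 (Substitution and Formation).**

(a) *Translating after the substitution $[u:=t]$ is the same as applying $\theta=[X_u:=t^\circ,\,y_u:=t^\bullet]$ after translating.*

(b) *If $t:s$ in $\mathbb S$, then $t^\circ:s^\circ$ and $t^\bullet:s^\bullet_{t^\circ}$ under the entries of $\mathbb S$. If $\psi$ is well formed in $\mathbb S$, then under these entries $\psi^\circ:\star$, and $r\Vdash\psi$ is well formed for $r:\psi^\circ$.*

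Let $\mathbb S^\circ$ and $\mathbb S^\bullet$ collect the entries $X_u:s^\circ$ and $y_u:s^\bullet_{X_u}$ of $\mathbb S$.

**Theorem 2 (Soundness [3]).** *From an HOL derivation of $\mathbb S\vdash\psi_1,\dots,\psi_n\Rrightarrow\psi$ one can compute a program $p$ with*

$$\mathbb S^\circ\mid x_1{:}\psi_1^\circ,\dots,x_n{:}\psi_n^\circ\vdash p:M\psi^\circ$$

*such that, for all further contexts $\mathbb K,\mathbb I,\mathbb T$ and well-formed assumptions $\Phi$, EffHOL derives*

$$
\mathbb S^\circ,\mathbb K\mid\mathbb S^\bullet,\mathbb I\mid x_1{:}\psi_1^\circ,\dots,x_n{:}\psi_n^\circ,\mathbb T\ \vdash\ (x_1\Vdash\psi_1),\dots,(x_n\Vdash\psi_n),\Phi\ \Rightarrow\ p\models\psi .
$$

This last sequent is the Hoare triple of [3], written out.

## VI. Proof of Soundness

A *context* $\Gamma$ is a list of declarations of distinct variables, in which each hypothesis is well formed in the preceding sort declarations. We write $\Gamma\vdash\cdots$ for EffHOL judgments made under the entries of $\Gamma$. Typing a program uses only the first entry of each declaration. We say that **$p$ realizes $\psi$ over $\Gamma$** if

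$$\Gamma\vdash p:M\psi^\circ\qquad\text{and}\qquad\Gamma\vdash p\models\psi .$$

This property persists when $\Gamma$ is extended, by weakening (Appx. A). The specifications below are well formed by Lemma 1(b) and the closure of typing under substitution (Appx. A).

**Lemma 3 (Cut).** *If $p$ realizes $\chi$ over $\Gamma$ and $q$ realizes $\psi$ over $\Gamma,x{:}\chi$, then $\mathsf{let}\ x\leftarrow p\ \mathsf{in}\ q$ realizes $\psi$ over $\Gamma$.*

*Proof.* The program has type $M\psi^\circ$ by the typing rule for bind. Since $x$ is not free in $r\Vdash\psi$, we derive

$$
\begin{array}{rll}
\Gamma&\vdash\langle x\leftarrow p\rangle(x\Vdash\chi)&\text{assumption on }p\\
\Gamma,x{:}\chi&\vdash q\models\psi&\text{assumption on }q\\
\Gamma&\vdash\langle x\leftarrow p\rangle(q\models\psi)&(\text{Mon})\\
\Gamma&\vdash(\mathsf{let}\ x\leftarrow p\ \mathsf{in}\ q)\models\psi\quad&(\text{Mod-E}).\qquad\square
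\end{array}
$$

**Lemma 4 (Discharge).** *If $p$ realizes $\psi$ over $\Gamma,d$, then $[\lambda d.p]$ realizes $\Pi d.\psi$ over $\Gamma$.*

*Proof.* The program $V=\lambda d.p$ has type $\Pi d.M\psi^\circ=(\Pi d.\psi)^\circ$. Over $\Gamma,d$, the application $V\,\hat d$ has type $M\psi^\circ$, and it reduces to $p$ because $\hat d$ is a variable. Hence

$$
\begin{array}{rll}
\Gamma,d&\vdash p\models\psi&\text{assumption}\\
\Gamma,d&\vdash V\,\hat d\models\psi&(\rightsquigarrow)\\
\Gamma&\vdash\forall d.(V\,\hat d\models\psi)\quad&\text{introduction rules for the two entries of }d\\
\Gamma&\vdash[V]\models\Pi d.\psi&(\text{Mod-I}),
\end{array}
$$

where the last step uses that the third line is, by definition, $V\Vdash\Pi d.\psi$. $\square$

**Lemma 5 (Axioms).** *The following hold over $\Gamma$.*

(a) *If $\Gamma$ contains $f{:}\chi\sqsupset\psi$ and $x{:}\chi$, then $f\,x$ realizes $\psi$.*

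(b) *If $\Gamma$ contains $f{:}\forall u{:}s.\psi$, and $t:s$, then $f\,t^\circ$ realizes $\psi[u:=t]$.*

(c) *If $\Gamma$ contains $x{:}\chi$, and $\chi'$ is $\chi$ or follows from $\chi$ by one membership rule, then $[x]$ realizes $\chi'$.*

*Proof.* Let $\theta$ be as in Lemma 1.

(a) We have $f\,x:M\psi^\circ$. Instantiate the assumption $f\Vdash\chi\sqsupset\psi$ at $x$ and apply it to the assumption $x\Vdash\chi$.

(b) We have $f\,t^\circ:M(\psi^\circ\theta)$. Instantiating the assumption $f\Vdash\forall u{:}s.\psi$ at $t^\circ$ and $t^\bullet$ gives $(f\,X_u\models\psi)\theta$. By Lemma 1(a), these are the two required judgments.

(c) By (Mod-I), it suffices that $\chi$ and $\chi'$ have convertible types and that $x\Vdash\chi$ and $x\Vdash\chi'$ are interderivable. This is trivial if $\chi'=\chi$. For $\overline{\{\psi\}}$ and $\psi$, the types are equal and the specifications are the two sides of $(\text{Mem}_0)$. For $t\in\{u{:}s\mid\psi\}$ and $\psi[u:=t]$, contracting one redex in each translation gives

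$$
\begin{aligned}
(t\in\{u{:}s\mid\psi\})^\circ&\equiv\psi^\circ\theta,\\
(x\Vdash t\in\{u{:}s\mid\psi\})&\equiv x;t^\bullet\mathrel\varepsilon\{r{:}\psi^\circ;y_u{:}s^\bullet_{X_u}\mid r\Vdash\psi\}[X_u:=t^\circ].
\end{aligned}
$$

By (Mem), the last specification is interderivable with $(x\Vdash\psi)\theta$. Conclude by $(\equiv)$ and Lemma 1(a). $\square$

*Proof of Theorem 2.* We show by induction on a derivation of $\mathbb S\vdash\Psi\Rrightarrow\psi$ that $\psi$ has a realizer over every $\Gamma$ consisting of $\mathbb S$ and labelled copies of the members of $\Psi$, at least one of each.

**Case (the last rule changes the context).** The rule discharges a declaration $d$. Apply the induction hypothesis over $\Gamma,d$, and then Lemma 4.

**Case (the last rule keeps the context).** Let $\chi_1,\dots,\chi_k$ be its premises, where $k\le2$. By induction, each has a realizer over $\Gamma$, and so over any extension of $\Gamma$. By Lemma 5, $\psi$ has a realizer over $\Gamma,z_1{:}\chi_1,\dots,z_k{:}\chi_k$. Remove $z_k,\dots,z_1$ in turn by Lemma 3.

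Finally, take $\Gamma=\mathbb S,x_1{:}\psi_1,\dots,x_n{:}\psi_n$ and weaken by $\mathbb K,\mathbb I,\mathbb T,\Phi$. Every step constructs its program and its derivation explicitly, and the program does not depend on this last weakening. $\square$

The extracted programs are those of [3], except that a membership rule turns $p$ into $\mathsf{let}\ x\leftarrow p\ \mathsf{in}\ [x]$, which denotes the same computation in any monad. They are uniform in the monad, and each HOL rule adds a bounded number of program constructors.

The proof also needs less of the modality. It uses (Mon) and (Mod-E) only in the combination of Lemma 3, which is Hoare's sequencing rule [6]. The theorem therefore survives if both are replaced by that one rule. The proof in [3] also uses (Mon) on its own, in the four membership cases.

## VII. Related Work

*Syntactic Effectful Realizability.* The two logics, the translation and Theorem 2 are due to Cohen, Grunfeld, Kirst and Miquey [3], who mechanized them in Rocq. Written out for all nine rules, their induction applies (Mon) seven times, (Mod-E) three times and anti-reduction twice. Ours applies each once. Both proofs need substitution and formation facts, which we have reproved as Lemma 1.

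*Monadic Realizability.* The closest precedent for our use of cut is Birolo's soundness proof for Heyting arithmetic over an arbitrary monad [7]. He lifts functions of several arguments to computations, using a merge operation and product types. His logic is first-order and his realizability relation lives in the metatheory. That bind implements cut goes back to Moggi [4].

*Pure Type Systems.* Treating implication and quantification as one product, whose bound variable is translated to a pair of entries, is taken from the realizability translations of Lasson [8] and of Bernardy and Lasson [9]. Their systems have no effects. Lemma 4 carries this device over to EffHOL.

*Nuclei.* Placing a modality after each implication and universal quantifier is the pattern of van den Berg's Kuroda-style translation [10]. Separating axioms from proper rules, so that only the latter must be checked against a modality, appears in the conservation theorem of Fellin and Schuster [11]. Neither work involves realizers. Our contribution is to combine these known devices into a short proof of Theorem 2.

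## VIII. Conclusion and Future Work

Soundness of the translation from HOL to EffHOL rests on two derivations, one for cut and one for discharge. What remains is unfolding definitions. In particular, a new rule that keeps the context fixed is sound as soon as its conclusion is realizable with its premises taken as hypotheses.

The present proof has not been mechanized. We have also not revisited the construction of evidenced frames in [3], whose verification repeats the same modal reasoning and might be shortened in the same way.

## Appendix A. Typing Rules of EffHOL

Variables have their declared kind, type or index. The body of a binder is checked with the bound variables declared.

- **Types.** If $\tau:\star$, then $\bar\Lambda X{:}\kappa.\tau:\kappa\rightarrowtail\star$. If $\tau:\kappa\rightarrowtail\star$ and $\tau'  :\kappa$, then $\tau\,\tau':\star$. The formers $\to$, $\prod$ and $M$ take types of kind $\star$ to types of kind $\star$.
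- **Programs.** Abstraction and application are typed as in System $F_\omega$. If $p:\tau$, then $[p]:M\tau$. If $p:M\tau$, and $q:M\tau'$ under $x:\tau$, then $\mathsf{let}\ x\leftarrow p\ \mathsf{in}\ q:M\tau'$.
- **Indices.** An index is well formed when the subscripts of its $\mathsf R$'s have kind $\star$.
- **Expressions.** For well-formed $\varphi$, we have $\{x{:}\tau\mid\varphi\}:\mathsf R_\tau$ and $\{x{:}\tau;y{:}\sigma\mid\varphi\}:\mathsf R_\tau(\sigma)$. If $e:\sigma$, then $\Lambda X{:}\kappa.e:\bigwedge X{:}\kappa.\sigma$. If $e:\bigwedge X{:}\kappa.\sigma$ and $\tau:\kappa$, then $e\,\tau:\sigma[X:=\tau]$.
- **Specifications.** For $p:\tau$, forming $p\mathrel\varepsilon e$ requires $e:\mathsf R_\tau$, and forming $p;e\mathrel\varepsilon e'$ requires $e:\sigma$ and $e':\mathsf R_\tau(\sigma)$. Forming $\langle x\leftarrow p\rangle\varphi$ requires $p:M\tau$, with $\varphi$ well formed under $x:\tau$. Implications and quantifications require well-formed components.
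- **Conversion.** The type of a program or the index of an expression may be replaced by a convertible well-formed one.

We use two generic properties of such systems, each by induction on derivations. First, all judgments are preserved by adding fresh variables and, for sequents, well-formed assumptions. Indeed, the rules only look up entries, pass them on, or bind fresh ones. Second, typing judgments are preserved by well-typed substitution. The variable case is the hypothesis on the substitution, and every other typing rule, including conversion, commutes with substitution.

## Appendix B. Proof of Lemma 1

**(a)** We use simultaneous induction on terms and propositions, with the realizer taken to be an arbitrary program variable. For the variable $u$, the claim is the definition of $\theta$. Other variables are unchanged on both sides.

Every remaining clause inserts the translations of the immediate subphrases into a pattern that does not mention $X_u$ or $y_u$. The pattern binds only program variables, and $X_v,y_v$ when the source phrase binds $v$. We choose $v\ne u$ not free in $t$. Then none of these bound variables is free in $t^\circ$ or $t^\bullet$, so $\theta$ passes through the pattern and the induction hypothesis applies.

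**(b)** Induction on $s$ shows that $s^\bullet_\tau$ is well formed whenever $\tau:s^\circ$. So the entries of $\mathbb S$ are well formed. We continue by simultaneous induction on terms and propositions.

- **$u$.** Both claims are entries of $\mathbb S$.
- **$\{\psi\}$.** The type is $\psi^\circ:\star$, and the expression has index $\mathsf R_{\psi^\circ}=\bigstar^\bullet_{\psi^\circ}$.
- **$\{u{:}s\mid\psi\}$.** The type $\tau=\bar\Lambda X_u{:}s^\circ.\psi^\circ$ has kind $s^\circ\rightarrowtail\star$. The expression has index $\bigwedge X_u{:}s^\circ.\mathsf R_{\psi^\circ}(s^\bullet_{X_u})$, which converts to $(s\rightarrowtail\bigstar)^\bullet_\tau$ because $\tau X_u\equiv\psi^\circ$.
- **$\overline t$.** We have $t^\circ:\star$ and $t^\bullet:\mathsf R_{t^\circ}$, as the membership requires.
- **$t_1\in t_2$, with $t_1:s$.** We have $t_2^\circ\,t_1^\circ:\star$, $\ t_1^\bullet:s^\bullet_{t_1^\circ}$ and $t_2^\bullet\,t_1^\circ:\mathsf R_{t_2^\circ t_1^\circ}(s^\bullet_{t_1^\circ})$, as the membership requires.
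- **$\Pi d.\psi$.** The entries of $d$ are well formed, by the remark on sorts or by the induction hypothesis for its proposition. Under these entries $\psi^\circ:\star$, so $\Pi d.M\psi^\circ:\star$. For $r$ of this type, $r\,\hat d:M\psi^\circ$ under $d$. Hence $r\,\hat d\models\psi$ is well formed under $d$, and so $\forall d.(r\,\hat d\models\psi)$ is well formed. $\square$
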